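\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Pseudo-Anosov homeomorphisms from arbitrary products of positive twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of powers of Dehn twists in which every exponent is at least $17$ is pseudo-Anosov exactly when the twisting curves fill. The bound is independent of the surface, of the curves and of the number of factors; in positive genus no bound below $6$ is possible. For the half-twists on the $n$-times punctured sphere used in Verberne's construction we obtain a sharp result: when $n\geq 5$, every product of powers with exponents at least $2$, taken in any order, is pseudo-Anosov as soon as the twisting curves fill.
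\end{abstract}

\maketitle

\section{Introduction}

Write $S_{g,n}$ for the oriented surface of genus $g$ with $n$ punctures and $\Map(S_{g,n})$ for its mapping class group. A \emph{curve} is an isotopy class of essential simple closed curves, and we consider only surfaces which contain one. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive, and are \emph{disjoint} otherwise. A collection of curves \emph{fills} if every curve crosses one of its members. By the Nielsen--Thurston classification \cite{Th}, a mapping class is pseudo-Anosov (Anosov, on the closed torus) precisely when it has no periodic curve.

We ask when a product of positive twists is pseudo-Anosov. Positive means right-handed, $T_c$ is the positive Dehn twist about $c$, and products act from right to left. We begin on the sphere.

\begin{definition}
Place the punctures of $S_{0,n}$, $n\geq 4$, on a circle $E$, labelled by $\ZZ/n$ in cyclic order. The \emph{edge} $e_j$ is the arc of $E$ between punctures $j-1$ and $j$, and $D_j$ is the positive half-twist along $e_j$. The edges \emph{adjacent} to $e_j$ are $e_{j-1}$ and $e_{j+1}$.
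\end{definition}

Verberne \cite[Theorems 1.4 and 1.6]{Ve} showed that a product of powers $D_j^{q_j}$, with $q_j\geq 2$ and each $j$ used once, is pseudo-Anosov if the order of the factors comes from an evenly spaced partition of the punctures or from a modification of such a partition. Our first theorem removes every restriction on the order and on repetitions.

\begin{theorem}\label{sphere}
Let $n\geq 4$, and let
\[
\phi=D_{j_m}^{q_m}\cdots D_{j_2}^{q_2}D_{j_1}^{q_1}\in\Map(S_{0,n}),\qquad q_1,\dots,q_m\geq 2 .
\]
Then $\phi$ is pseudo-Anosov except in the following two cases, in which it fixes a curve:
\begin{enumerate}
\item two distinct non-adjacent edges are both missing from the list $e_{j_1},\dots,e_{j_m}$;
\item $n=4$, every $q_t$ equals $2$, and the parities of $j_1,\dots,j_m$ alternate cyclically.
\end{enumerate}
\end{theorem}

Case (1) is the case in which the twisting curves do not fill. The bound $2$ is optimal, since $D_1D_2\cdots D_{n-1}$ is a rotation.

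\begin{remark}[Braids]
The standard generators of the braid group $B_N$ act on $S_{0,N+1}$ as the half-twists along $N-1$ consecutive edges. So for $N\geq 4$, a positive braid which uses every generator, always with exponent at least $2$, is pseudo-Anosov. When all exponents are even this is contained in a lemma of Hirose and Kin \cite[Lemma 2.5]{HK}.
\end{remark}

Our main theorem shows that, for a larger exponent, no hypothesis on the surface or on the position of the curves is needed.

\begin{theorem}\label{main}
Let $c_1,\dots,c_m$ be any curves on $S_{g,n}$, not necessarily distinct, and let
\[
\phi=T_{c_m}^{k_m}\cdots T_{c_2}^{k_2}T_{c_1}^{k_1},\qquad k_1,\dots,k_m\geq 17 .
\]
A curve is periodic under $\phi$ if and only if it is disjoint from every $c_t$. In particular, $\phi$ is pseudo-Anosov if and only if $c_1,\dots,c_m$ fill.
\end{theorem}

We do not know the least number that can replace $17$. We expect it to be $6$, but prove only the following in that direction.

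\begin{theorem}\label{bounds}
\begin{enumerate}
\item On every $S_{g,n}$ with $g\geq 1$ there is a product of fifth powers of positive Dehn twists, about filling curves, which fixes a curve.
\item On $S_{g,0}$ with $g\geq 2$, every nonempty product of powers of Dehn twists with all exponents at least $6$ has infinite order.
\end{enumerate}
\end{theorem}

The classical constructions use two filling multicurves. Thurston \cite{Th} determined the type of every word in the two corresponding multitwists. Penner \cite{Pe} allowed the individual twists in any order, provided that all of them occur and that the two multicurves are twisted in opposite directions. Theorems \ref{sphere} and \ref{main} are counterparts of Penner's theorem in which all twists have the same direction.

Uniform bounds were known for a single twisting curve. Following Long and Morton \cite{LM}, Fathi \cite{Fa} proved that if the $f$-orbit of $c$ fills a closed surface, then $T_c^kf$ is pseudo-Anosov outside an interval of at most seven values of $k$; Boyer, Gordon and Zhang \cite{BGZ} improved seven to six. For a fixed collection of curves, high powers of the twists have been studied by Hamidi-Tehrani \cite{HT} and Leininger and Reid \cite{LR}, who produce pseudo-Anosov products, and by Koberda \cite{Ko}, Seo \cite{Se} and Runnels \cite{Ru}, who produce right-angled Artin groups. In these results the power depends on the curves, and it must do so when both signs are allowed (Example \ref{signs}). Dahmani \cite{Da} described the group generated by the $k$-th powers of all Dehn twists, for suitable $k$ depending on the surface. To our knowledge, no bound for Theorem \ref{main} independent of the curves was known, even one allowed to depend on the surface.

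The proof of Theorem \ref{sphere} uses a count of left and right turns, in the spirit of the Rademacher function on $\PSL(2,\ZZ)$. The proof of Theorem \ref{main} uses variants of the annular projections of Masur and Minsky \cite{MM} and of Behrstock's inequality \cite{Be}, applied along a chain of curves as in \cite{CLM}. It also uses the right-veering property of positive twists \cite{Sm,HKM}, and it simplifies factorizations by Hurwitz moves, as Livn\'e and Moishezon did on the torus \cite{Mo}. The forms of these tools that we need are proved below.

\subsection*{Outline} Section \ref{Sec:Examples} describes how a half-twist acts on a curve and gives examples. Theorem \ref{sphere} is proved in Section \ref{Sec:Sphere} and Theorem \ref{main} in Section \ref{Sec:General}; the two proofs are independent. Section \ref{Sec:Modifications} gives modifications of Theorem \ref{main}, and Section \ref{Sec:Bounds} proves Theorem \ref{bounds}.

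\section{Introductory Examples}\label{Sec:Examples}

Picture $E$ as the extended real line, oriented from left to right in the direction of increasing labels. A simple closed curve transverse to $E$ is cut by $E$ into \emph{upper} and \emph{lower chords}. It is \emph{taut} if no chord has both ends on one edge. By the bigon criterion \cite[Section 1.2]{FM}, each curve has a taut representative, unique up to isotopy preserving $E$, and we always use it. Note that
\begin{equation}\label{corner}
\text{no curve has both an upper and a lower chord joining $e_j$ to $e_{j+1}$,}
\end{equation}
because the innermost two such chords would close up around puncture $j$.

Fix $j$. An edge is \emph{far} from $e_j$ if it is neither equal nor adjacent to $e_j$. Let $F$ be the closure of the union of the far edges. Cutting the sphere along $F$ and the closure of $e_j$ gives an annulus $A$, whose inner boundary comes from $e_j$ and which is spanned by $e_{j-1}$ and $e_{j+1}$. A curve $\gamma$ meeting $e_j$ is cut into arcs in $A$. Call those from $e_j$ to $F$ \emph{rays} and those from $F$ to $F$ \emph{outer arcs}. A point of $\gamma\cap E$ is \emph{inner} if it lies on $e_j$ or in the interior of a ray.

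\begin{lemma}\label{rays}
Suppose that $\gamma$ meets $e_j$ in $p>0$ points.
\begin{enumerate}
\item Every arc is a ray or an outer arc, so there are $2p$ rays.
\item Each ray spirals outwards in a fixed direction, crossing $e_{j-1}$ and $e_{j+1}$ alternately. The inner points are consecutive among the points of $\gamma\cap E$.
\item Let the winding number $w$ of a ray be the number of these crossings, counted positively if the spiral is clockwise and negatively otherwise. The taut representative of $D_j^q(\gamma)$ has the same outer arcs as $\gamma$, and rays with the same outer endpoints and with winding numbers $w+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there were arcs with both ends on $e_j$, an innermost one would form a bigon with $e_j$ or close up around a puncture. This proves (1).

The rays are embedded and form no bigon with $e_{j\pm1}$, so they are spirals. An outer arc cuts off a disk of $A$ which misses the rays. The edge $e_{j\pm1}$, followed outwards, cannot enter this disk and leave it again without forming a bigon. So the inner points on $e_{j\pm1}$ are closer to $e_j$ than the other points, which proves (2).

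Finally, $D_j$ is supported near $e_j$ and adds a clockwise half-turn to each ray. Removing the resulting bigons with $e_{j\pm1}$, innermost first, does not move the outer arcs and leaves a taut curve.
\end{proof}

\begin{example}\label{fourpoint}
Let $\delta$ be the curve with four chords: upper chords from $e_{-1}$ to $e_0$ and from $e_1$ to $e_2$, and lower chords from $e_0$ to $e_1$ and from $e_2$ to $e_{-1}$. Let $\bar\delta$ be its reflection in $E$. Both rays of $\delta$ from $e_0$ have winding number $-1$. The twist $D_0^2$ changes these to $+1$, so $D_0^2(\delta)=\bar\delta$. In the same way $D_1^2(\bar\delta)=\delta$. When $n=4$ we also have $D_2^2(\delta)=\bar\delta$ and $D_3^2(\bar\delta)=\delta$. Hence every product in case (2) of Theorem \ref{sphere} fixes $\delta$ or $\bar\delta$.
\end{example}

The next two examples concern Theorem \ref{main}.

\begin{example}\label{signs}
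Let $a$ and $b$ fill, and put $b'=T_a^k(b)$. Then $T_{b'}^{-k}T_a^kT_b^kT_a^{-k}=1$ for every $k$. So no bound on the absolute values of the exponents can replace positivity.
\end{example}

\begin{example}
Put $b_s=T_a^s(b)$. Then
\[
T_{b_1}^kT_{b_2}^k\cdots T_{b_k}^k\,T_a^k=(T_aT_b^k)^k .
\]
Here the factor $T_a^k$ is dispersed into single twists by the other factors. So one cannot hope to prove Theorem \ref{main} by showing that every factor contributes a large twist to the product.
\end{example}

\section{Construction on $n$-times Punctured Spheres}\label{Sec:Sphere}

Let $\gamma$ be a curve on $S_{0,n}$ and $P\in\gamma\cap E$. Let $P^+$ and $P^-$ be the other ends of the upper and lower chords at $P$. The \emph{sign} $s(P)$ is $+1$ or $-1$ according as the triple $(P^+,P,P^-)$ is positively or negatively ordered on the circle $E$, and is $0$ if $P^+=P^-$. Define
\[
\Psi(\gamma)=\sum_{P\in\gamma\cap E}s(P).
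\]

\begin{lemma}\label{monotone}
Suppose that $\gamma$ meets $e_j$ in $p>0$ points, and let $q\geq2$. Then
\[
\Psi(D_j^q(\gamma))-\Psi(\gamma)\geq 2p(q-2).
\]
If $\Psi(D_j^q(\gamma))=\Psi(\gamma)$, then $q=2$ and the following hold:
\begin{enumerate}
\item the points of $\gamma$ on $e_{j\pm1}$ have sign $-1$, and all its other points on $E$ have sign $+1$;
\item the points of $D_j^2(\gamma)$ on $e_{j\pm1}$ have sign $+1$, and all its other points on $E$ have sign $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a ray with $w>0$ and an interior point $P$ of it on $e_{j+1}$. The ray arrives at $P$ by the upper chord and leaves by the lower one. It spirals outwards, so on moving left from $P$ along $E$ we meet $P^+$ before $P^-$. Thus $s(P)=+1$. Rotating the picture by a half-turn gives the same sign on $e_{j-1}$, and reflecting it in $E$ reverses both $w$ and the signs. Hence every interior point of a ray on $E$ has the sign of $w$, and these points contribute exactly $w$ to $\Psi$. By Lemma \ref{rays}, the twist increases the total contribution of the rays by $2pq$.

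Call a point of $\gamma\cap F$ a \emph{junction} if both arcs ending there are rays. There are at most $p$ junctions. If $P$ is neither inner nor a junction, then at most one of $P^+,P,P^-$ is inner. The inner points are consecutive and the other points do not move, so the twist does not change $s(P)$. There remain the $p$ points on $e_j$ and the junctions, and each of these signs decreases by at most $2$. So $\Psi$ increases by at least $2pq-4p$.

Suppose that $\Psi$ is unchanged. Then $q=2$, there are exactly $p$ junctions, and all junctions and points on $e_j$ have sign $+1$ before the twist and $-1$ after it. The rays then form a closed curve, so there are no outer arcs. It remains to find the signs on $e_{j\pm1}$. If a ray starting at $P\in e_j$ has $w>0$, then $P^+\in e_{j+1}$ or $P^-\in e_{j-1}$. By \eqref{corner}, $P^+$ and $P^-$ then lie on different edges, and so $s(P)=-1$. Thus no ray of $\gamma$ has $w>0$. By reflection, no ray of $D_j^2(\gamma)$ has $w<0$. The first paragraph now gives (1) and (2).
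\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
In case (1), the curve with two chords joining the two missing edges is essential and is fixed by $\phi$. Case (2) is Example \ref{fourpoint}.

Now suppose that (1) fails and that $\phi$ has a periodic curve $\gamma_0$. We show that (2) holds. Passing to a power of $\phi$ affects neither condition, so assume that $\phi(\gamma_0)=\gamma_0$. Put $\gamma_t=D_{j_t}^{q_t}(\gamma_{t-1})$ for $t\in\ZZ/m$. Call the step $t$ \emph{effective} if $\gamma_{t-1}$ meets $e_{j_t}$; otherwise $\gamma_t=\gamma_{t-1}$. Some step is effective, since otherwise $\gamma_0$ would meet at most two edges, and these would be adjacent, contrary to \eqref{corner}. By Lemma \ref{monotone}, $\Psi(\gamma_t)$ is nondecreasing around the cycle. So it is constant, and every effective step is an equality case of that lemma.

Take two cyclically consecutive effective steps, along $e_a$ and then along $e_b$, and let $\gamma$ be the curve between them. By Lemma \ref{monotone}, a point of $\gamma\cap E$ has sign $+1$ exactly when its edge is adjacent to $e_a$, and has sign $-1$ exactly when its edge is adjacent to $e_b$. No sign is $0$. So every edge met by $\gamma$ is adjacent to exactly one of $e_a$ and $e_b$. Since $\gamma$ meets $e_a$, we get $b=a+\varepsilon$ with $\varepsilon=\pm1$. The rays from $e_a$ end on edges far from $e_a$, and the only such edge adjacent to $e_b$ is $e_{a+2\varepsilon}$. The same reasoning applies to the rays from $e_b$. Therefore
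\begin{equation}\label{four}
\gamma\text{ meets exactly the four edges } e_{a-\varepsilon},\ e_a,\ e_{a+\varepsilon},\ e_{a+2\varepsilon}.
\end{equation}

If $n=4$, every $\gamma_t$ therefore meets every edge. So all steps are effective, all exponents are $2$, and consecutive edges are adjacent. This is case (2).

Suppose that $n\geq5$, and let the effective step before the one along $e_a$ be along $e_{a+\varepsilon'}$. By \eqref{four}, the only edge far from $e_a$ which is met just before the twist along $e_a$ is $e_{a+2\varepsilon'}$, and the only one met just after it is $e_{a+2\varepsilon}$. The twist does not change the points on far edges, so $2\varepsilon\equiv2\varepsilon'\pmod n$ and hence $\varepsilon=\varepsilon'$. Thus the effective steps alternate between two adjacent edges, say $e_0$ and $e_1$. By \eqref{four}, every $\gamma_t$ meets $e_{-1}$ and $e_2$. A step along either of these would be effective, so both are missing from the word. They are not adjacent, contradicting the failure of (1).
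\end{proof}

\section{Construction on Arbitrary Surfaces}\label{Sec:General}

A periodic curve which crosses some $c_t$ gives a closed sequence of curves, each obtained from the previous one by a large positive twist. We choose such a sequence of least complexity. Minimality implies that a later twisting curve can undo only about half of an earlier twist. We then extract an infinite chain of twisting curves with a definite amount of twisting about each, and this is impossible.

The closed torus and the once-punctured torus have the same curves, intersection numbers and mapping classes. So we may give $S=S_{g,n}$ a complete hyperbolic metric of finite area and represent curves by geodesics. \emph{Lifts} are lifts to $\mathbb H^2$. Distinct lifts of closed geodesics have no common endpoint. We write $z_+=\max(z,0)$.

\subsection{Passages}
Let $\tilde c$ be a lift of a curve $c$. Draw it vertically, and let $\tau$ be the generator of its stabilizer which translates upwards. A \emph{neighbor} of $\tilde c$ is another lift of $c$ which is not separated from $\tilde c$ by a third. The neighbors on each side of $\tilde c$ are ordered from bottom to top. We record this order by the \emph{height} of the foot of the common perpendicular on $\tilde c$, scaled so that $\tau$ adds $1$.

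A lift of a curve $x$ which crosses $\tilde c$ also crosses one left and one right neighbor, of heights $l$ and $r$, say. This triple of consecutive lifts of $c$, taken up to deck transformations, is a \emph{passage} of $x$ through $c$. We write it as $(l,r)$, defined up to adding $(1,1)$. Each intersection point of $x$ and $c$ gives a passage, and $\Pi_c(x)$ is the set of them. For passages $\xi=(l,r)$ and $\eta=(l',r')$ through $c$, set
\[
d(\xi,\eta)=\lceil l'-l\rceil+\lceil r-r'\rceil .
\]
This integer may be negative. It depends only on the order of the neighbors and the action of $\tau$, and not on which direction is called upwards. So it is preserved by mapping classes. Reversing the orientation of $S$ interchanges $d(\xi,\eta)$ and $d(\eta,\xi)$.

Suppose that $\xi$ and $\eta$ are represented by lifts $\tilde x$ and $\tilde y$. There are exactly $(d(\xi,\eta)-1)_+$ integers $j$ with
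\begin{equation}\label{strict}
l<l'+j\quad\text{and}\quad r'+j<r .
\end{equation}
For each of them $\tau^j\tilde y$ crosses $\tilde x$, and $\tilde c$ is the only lift of $c$ which crosses both. Let $\nu(\xi,\eta)\in\{0,1,2\}$ count how many of the two numbers $l-l'$ and $r-r'$ are integers.

\begin{lemma}\label{basic}
Passages through $c$ have the following properties.
\begin{enumerate}
\item $d(\xi,\zeta)\leq d(\xi,\eta)+d(\eta,\zeta)$, and $d(\xi,\eta)+d(\eta,\xi)=2-\nu(\xi,\eta)$.
\item If $\xi,\eta\in\Pi_c(x)$, then $|d(\xi,\eta)|\leq1$.
\item $d(\xi,T_c\eta)=d(\xi,\eta)+1$ and $d(T_c\xi,\eta)=d(\xi,\eta)-1$.
\item If $b$ is disjoint from $c$, then $d(T_b\xi,\xi)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition. Lifts of $x$ do not cross each other, so \eqref{strict} and (1) give (2). The twist $T_c$ sends $(l,r)$ to $(l,r-1)$, which gives (3), and also (4) when $b=c$.

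For $b\neq c$, lift $T_b$ so that it is the identity near $\tilde c$. A neighbor separated from $\tilde c$ by the lifts $\tilde b_1,\dots,\tilde b_s$, in this order, is moved by $\tau_1\cdots\tau_s$. Here $\tau_h$ is a translation along $\tilde b_h$ which preserves the ideal interval behind $\tilde b_h$ and moves its points to the right, as seen from $\tilde c$. These intervals are nested. So left neighbors move weakly up and right neighbors move weakly down, which is (4).
\end{proof}

\begin{lemma}\label{ties}
Let $x\neq y$ cross $c$, and suppose that $d(\eta,\xi)\leq0$ for all $\xi\in\Pi_c(x)$ and $\eta\in\Pi_c(y)$. If lifts $\tilde x$ and $\tilde y$ cross at least two common lifts of $c$, then they cross each other.
\end{lemma}

\begin{proof}
The common lifts form a finite consecutive sequence $\tilde c_1,\dots,\tilde c_s$. Draw them vertically, from left to right. At $\tilde c_s$ the passages of $\tilde x$ and $\tilde y$ have $l=l'$ and $r\neq r'$, so the hypothesis gives $r'<r$. At $\tilde c_1$ it gives $l<l'$ in the same way. Thus $\tilde y$ begins above $\tilde x$ and ends below it.
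\end{proof}

In the next lemma and its proof, sums run over the $i(x,c)\,i(y,c)$ pairs consisting of a point of $x\cap c$ and a point of $y\cap c$, and $\xi,\eta$ are the corresponding passages.

\begin{lemma}\label{count}
Let $x$ and $y$ cross $c$.
\begin{enumerate}
\item $i(x,y)\geq\sum(d(\xi,\eta)-1)_+$.
\item If $k\geq1$ and $d(\xi,\eta)>k/2+1$ for all $\xi\in\Pi_c(x)$ and $\eta\in\Pi_c(y)$, then
\[
i(x,T_c^{-k}y)\leq i(x,y)-i(x,c)\,i(y,c).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=y$, then (1) is trivial and (2) is vacuous, by Lemma \ref{basic}(2). If $x\neq y$, then $i(x,y)$ is the number of orbits of crossing pairs of lifts $(\tilde x,\tilde y)$. Write it as $N_0+N_1+N_2$, according as the two lifts cross no, exactly one, or at least two common lifts of $c$.

A pair counted by $N_0$ corresponds to two segments in one complementary region of the lifts of $c$, ending on four distinct boundary lines in linked order. So $N_0$ depends only on the homotopy classes and multiplicities of the arcs into which $c$ cuts $x$ and $y$, with their ends free to slide along $c$. It is unchanged when $y$ is twisted about $c$. By \eqref{strict},
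\[
N_1=\sum\big[(d(\xi,\eta)-1)_++(d(\eta,\xi)-1)_+\big],
\]
which proves (1).

Consider a pair $(\tilde x,\tilde y)$ with at least two common lifts of $c$. At exactly two of these lifts, the first and the last, $\tilde x$ and $\tilde y$ share the neighbor on one side only. A pair of intersection points gives $\nu(\xi,\eta)$ orbits of such configurations if $\xi\neq\eta$, and none if $\xi=\eta$. Hence $N_2\leq M$, where $M=\frac12\sum\nu(\xi,\eta)$. The number $M$ is also unchanged when $y$ is twisted about $c$.

Assume the hypothesis of (2), and write $d=d(\xi,\eta)$. Then $d\geq2$, so $\xi\neq\eta$ and $d(\eta,\xi)\leq2-d\leq0$. Lemma \ref{ties} gives $N_2=M$, and therefore
\[
i(x,y)=N_0+M+\sum(d-1).
\]
Applying the same count to $T_c^{-k}y$ gives
\[
i(x,T_c^{-k}y)\leq N_0+M+\sum\big[(d-1-k)_++(k+1-d)_+\big]=N_0+M+\sum|d-1-k| ,
\]
and this bound is trivial if $T_c^{-k}y=x$. Since $d-1>k/2$, we have $|d-1-k|\leq d-2$. This proves (2).
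\end{proof}

The following is our form of Behrstock's inequality. Its first part gives inclusions instead of estimates, so it can be applied repeatedly without accumulating errors.

\begin{lemma}\label{inherit}
Let $\xi\in\Pi_c(x)$ and $\eta\in\Pi_c(y)$.
\begin{enumerate}
\item If $d(\eta,\xi)\leq-2$, and in particular if $d(\xi,\eta)\geq4$, then $x$ crosses $y$ and
\[
\Pi_x(c)\subset\Pi_x(y),\qquad \Pi_y(c)\subset\Pi_y(x).
\]
\item If $d(\xi,\eta)\geq2$, then $x$ crosses $y$, and there is $\sigma\in\Pi_x(y)$ such that $d(\sigma,\epsilon)\leq2$ for every $\epsilon\in\Pi_x(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{basic}, $x\neq y$ and the hypothesis of Lemma \ref{ties} holds. There are $1-d(\eta,\xi)\geq3$ consecutive integers $j$ with $l\leq l'+j$ and $r'+j\leq r$. For each of them $\tau^j\tilde y$ crosses $\tilde x$: use \eqref{strict} if both inequalities are strict, and Lemma \ref{ties} otherwise. So we may assume that $\tilde x$ crosses $\tilde y$ and $\tau^2\tilde y$.

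Put $I=i(c,y)$. The lifts of $y$ separating $\tilde y$ from $\tau^2\tilde y$, together with these two, are $2I+1$ lines. They are crossed consecutively by $\tilde c$, and also by $\tilde x$. Since $2I+1\geq I+2$, every passage of $c$ through $y$ is represented by three consecutive lines among them. Hence $\Pi_y(c)\subset\Pi_y(x)$. The other inclusion follows in the same way, because $\tilde y$ crosses $\tilde x$ and $\tau^{-2}\tilde x$.

(2) By \eqref{strict}, there are crossing lifts $\tilde x$ and $\tilde y$ such that only one lift of $c$ crosses both. Let $\sigma$ be the passage of $\tilde y$ at $\tilde x$. If $d(\sigma,\epsilon)\geq3$ for some $\epsilon\in\Pi_x(c)$, then \eqref{strict}, applied at $\tilde x$, gives two lifts of $c$ crossing both $\tilde x$ and $\tilde y$. This is a contradiction.
\end{proof}

\subsection{Passive steps}
A \emph{step} $\gamma\to\gamma'$ about $c$ with exponent $k\geq1$ is a relation $\gamma'=T_c^k\gamma$. Its \emph{weight} is $i(c,\gamma)=i(c,\gamma')$.

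\begin{definition}
Consider a step $\gamma\to\gamma'$ about $c$ of positive weight, and a curve $x$ which crosses $c$. We say that $x$ is
\begin{itemize}
\item \emph{early} for the step if $d(\sigma,\xi)\leq4$ for some $\sigma\in\Pi_c(\gamma)$ and $\xi\in\Pi_c(x)$;
\item \emph{late} for the step if $d(\xi,\sigma')\leq4$ for some $\sigma'\in\Pi_c(\gamma')$ and $\xi\in\Pi_c(x)$.
\end{itemize}
If $x$ is neither early nor late, the step \emph{straddles} $x$. The step is \emph{passive} for a curve if it straddles that curve or if $c$ is disjoint from it.
\end{definition}

Directly from the definition,
\begin{equation}\label{subset}
\text{a step about $c$ which straddles $x$ also straddles $y$ if }\emptyset\neq\Pi_c(y)\subset\Pi_c(x).
\end{equation}
There is also a symmetry, which we call \emph{reversal}: reverse the orientation of $S$ and run the steps backwards. This takes steps to steps with the same exponents and weights, exchanges the arguments of $d$, exchanges early with late, and preserves passivity.

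The key point is that passive steps, however many there are, cannot undo twisting.

\begin{lemma}\label{passive}
Let $\gamma_0\to\gamma_1\to\cdots\to\gamma_m$ be steps of positive weight, all passive for $x$. If one $\gamma_t$ crosses $x$, then all do, and there are $\sigma_0\in\Pi_x(\gamma_0)$ and $\sigma_m\in\Pi_x(\gamma_m)$ with $d(\sigma_m,\sigma_0)\leq0$.
\end{lemma}

\begin{proof}
Let step $t$ be about $c_t$ with exponent $k_t$. Both ends of a step which straddles $x$ cross $x$, by Lemma \ref{inherit}(1), and the other steps preserve the intersection number with $x$. This proves the first assertion. We prove the second by induction on $m$, for all $x$ at once. The case $m=0$ is trivial.

Suppose first that some $c_t$ is disjoint from $x$, and put $g=T_{c_t}^{k_t}$. Delete step $t$ and apply $g^{-1}$ to all later steps. Since $g$ fixes $x$, this gives $m-1$ steps from $\gamma_0$ to $g^{-1}\gamma_m$, all passive for $x$. By induction there are $\sigma_0\in\Pi_x(\gamma_0)$ and $\sigma\in\Pi_x(g^{-1}\gamma_m)$ with $d(\sigma,\sigma_0)\leq0$. By Lemma \ref{basic}(4), we may take $\sigma_m=g\sigma$.

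Now suppose that every step straddles $x$. Choose $u$ with $i(c_u,x)$ minimal, put $c=c_u$, and fix $\xi\in\Pi_c(x)$. If $u\leq t\leq m$ and steps $u+1,\dots,t$ are passive for $c$, then
\begin{equation}\label{persist}
d(\xi,\sigma)\geq5\quad\text{for some }\sigma\in\Pi_c(\gamma_t).
\end{equation}
Indeed, the inductive hypothesis gives $\sigma\in\Pi_c(\gamma_t)$ and $\sigma_u\in\Pi_c(\gamma_u)$ with $d(\sigma,\sigma_u)\leq0$, while $d(\xi,\sigma_u)\geq5$ because step $u$ straddles $x$.

We claim that every step after $u$ is passive for $c$. Suppose that steps $u+1,\dots,t$ are, where $t<m$, and put $f=c_{t+1}$. We may assume that $f$ crosses $c$. Take $\zeta\in\Pi_c(f)$, and take $\sigma$ as in \eqref{persist}. By the triangle inequality, $d(\xi,\zeta)\geq4$ or $d(\zeta,\sigma)\geq2$.

In the first case, Lemma \ref{inherit}(1) gives $\Pi_f(c)\subset\Pi_f(x)$. So step $t+1$ straddles $c$, by \eqref{subset}.

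In the second case, Lemma \ref{inherit}(2) gives $\sigma'\in\Pi_f(\gamma_t)$ with $d(\sigma',\epsilon)\leq2$ for all $\epsilon\in\Pi_f(c)$. Since step $t+1$ straddles $x$, we have $d(\sigma',\xi')\geq5$ for all $\xi'\in\Pi_f(x)$. Hence $d(\epsilon,\xi')\geq3$ for all such $\epsilon$ and $\xi'$. Lemma \ref{count}(1) now gives
\[
i(c,x)\geq2\,i(c,f)\,i(x,f)>i(f,x),
\]
contrary to the choice of $u$. This proves the claim.

So \eqref{persist} holds for $t=m$, and Lemma \ref{inherit}(1) gives $\Pi_x(c)\subset\Pi_x(\gamma_m)$. By reversal, also $\Pi_x(c)\subset\Pi_x(\gamma_0)$. We take $\sigma_0=\sigma_m$ to be any element of $\Pi_x(c)$.
\end{proof}

\subsection{Minimal loops}
A \emph{loop} of length $m\geq1$ is a cyclic sequence of steps
\[
\gamma_t=T_{c_t}^{k_t}\gamma_{t-1},\qquad k_t\geq17,\qquad t\in\ZZ/m,
\]
whose weights $p_t=i(c_t,\gamma_t)$ are not all zero. We will show that there are no loops. Suppose that there is one on $S$. Fix a loop of least length and, among those, of least total weight $\sum p_t$. A step of weight zero could be deleted, so every $p_t$ is positive. We index the steps periodically by $\ZZ$. The reversal of this loop is also minimal.

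\begin{lemma}\label{half}
Let $j<a<j+m$, and suppose that $c_a$ crosses $c_j$. Then $\gamma_{a-1}$ crosses $c_j$, and there are $\eta\in\Pi_{c_j}(c_a)$ and $\sigma\in\Pi_{c_j}(\gamma_{a-1})$ with $d(\eta,\sigma)\leq\lfloor k_j/2\rfloor+1$.
\end{lemma}

\begin{proof}
Put $g=T_{c_j}^{k_j}$, $h=T_{c_a}^{k_a}$ and $q=i(c_j,\gamma_{a-1})$. Replace steps $j,\dots,a-1$ by
\[
\gamma_{j-1}=g^{-1}\gamma_j\to g^{-1}\gamma_{j+1}\to\cdots\to g^{-1}\gamma_{a-1}\to\gamma_{a-1},
\]
which are steps about $g^{-1}c_{j+1},\dots,g^{-1}c_{a-1}$ and $c_j$. This gives a loop of length $m$ with the same weights, except that $p_j$ is replaced by $q$. By minimality, $q\geq p_j>0$.

In the new loop, replace the two steps $g^{-1}\gamma_{a-1}\to\gamma_{a-1}\to\gamma_a$ by
\[
g^{-1}\gamma_{a-1}\to hg^{-1}\gamma_{a-1}\to\gamma_a .
\]
These are steps about $c_a$ and $hc_j$, with exponents $k_a$ and $k_j$. Their weights are $p'=i(c_a,g^{-1}\gamma_{a-1})$ and $q$. By minimality, $p'+q\geq p_j+p_a>p_a$. If there were no $\eta$ and $\sigma$ as in the statement, then Lemma \ref{count}(2) would give $p'\leq p_a-q$, a contradiction.
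\end{proof}

\begin{lemma}\label{turn}
Let $j<a<j+m$, and suppose that $c_a$ crosses $c_j$.
\begin{enumerate}
\item If steps $j+1,\dots,a-1$ are passive for $c_j$, and $x$ is early for step $j$, then $d(\eta,\xi)\leq-2$ for some $\xi\in\Pi_{c_j}(x)$ and $\eta\in\Pi_{c_j}(c_a)$.
\item If steps $j+1,\dots,a-1$ are passive for $c_a$, and $x$ is late for step $a$, then $d(\xi,\eta)\leq-2$ for some $\xi\in\Pi_{c_a}(x)$ and $\eta\in\Pi_{c_a}(c_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is the reversal of (1). In (1), all passages are through $c_j$, and we put $k=k_j$. Since $x$ is early, there are passages $\xi$ of $x$ and $\sigma_0$ of $\gamma_{j-1}$ with $d(\sigma_0,\xi)\leq4$. Lemma \ref{passive} gives passages $\sigma_1$ of $\gamma_j$ and $\sigma_2$ of $\gamma_{a-1}$ with $d(\sigma_2,\sigma_1)\leq0$. Lemma \ref{half} gives passages $\eta$ of $c_a$ and $\sigma_3$ of $\gamma_{a-1}$ with $d(\eta,\sigma_3)\leq\lfloor k/2\rfloor+1$. By Lemma \ref{basic}, $d(\sigma_3,\sigma_2)\leq1$ and $d(\sigma_1,\sigma_0)\leq1-k$. Adding these five inequalities, we obtain
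\[
d(\eta,\xi)\leq(\lfloor k/2\rfloor+1)+1+0+(1-k)+4=7-\lceil k/2\rceil\leq-2,
\]
because $k\geq17$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A curve disjoint from every $c_t$ is fixed by $\phi$. Conversely, let $\gamma$ be periodic, and apply to it, one at a time, the factors of a power of $\phi$ which fixes it. If all the resulting weights vanish, then $\gamma$ never moves and is disjoint from every $c_t$. Otherwise we obtain a loop. So it suffices to derive a contradiction from the minimal loop fixed above, whose notation we now use.

For every $j$, one of the steps $j+1,\dots,j+m-1$ is not passive for $c_j$. Otherwise, as $\gamma_{j+m-1}=\gamma_{j-1}$, Lemma \ref{passive} would give $\sigma\in\Pi_{c_j}(\gamma_j)$ and $\sigma'\in\Pi_{c_j}(\gamma_{j-1})$ with $d(\sigma',\sigma)\leq0$. But $d(\sigma',\sigma)\geq k_j-1$ by Lemma \ref{basic}. Let $a(j)$ be the first such step.

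We claim that $c_j$ is early for step $a=a(j)$. If not, it is late. Let $t$ be the largest index with $j\leq t<a$ such that either $t=j$ or step $t$ is not passive for $c_a$. In both cases $c_t$ crosses $c_a$. Apply Lemma \ref{turn}(2) to steps $t$ and $a$, with $x=c_j$, and then apply Lemma \ref{inherit}(1). We find that $c_t$ crosses $c_j$, so that $t>j$, and that
\[
\Pi_{c_t}(c_a)\subset\Pi_{c_t}(c_j).
\]
Step $t$ is passive for $c_j$, by the choice of $a$, so it straddles $c_j$. By \eqref{subset} it also straddles $c_a$, contrary to the choice of $t$. This proves the claim.

Define $j_0=0$, $j_{s+1}=a(j_s)$ and $x_s=c_{j_s}$. Consecutive curves of this sequence cross. By the claim and Lemma \ref{turn}(1), for each $s\geq1$ there are
\[
\xi_s\in\Pi_{x_s}(x_{s-1}),\qquad\eta_s\in\Pi_{x_s}(x_{s+1}),\qquad\text{with}\quad d(\eta_s,\xi_s)\leq-2 .
\]
Fix $u\geq0$. We show by induction on $s>u$ that $x_u$ crosses $x_s$ and that $\Pi_{x_s}(x_{s-1})\subset\Pi_{x_s}(x_u)$. This is clear for $s=u+1$. If it holds for $s$, then $\xi_s\in\Pi_{x_s}(x_u)$, and Lemma \ref{inherit}(1), applied to $\xi_s$ and $\eta_s$, gives the statement for $s+1$.

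Thus the curves $x_0,x_1,x_2,\dots$ cross pairwise, and so they are distinct. This is impossible, since they all belong to $\{c_1,\dots,c_m\}$.
\end{proof}

\section{Modifications of the Construction}\label{Sec:Modifications}

Theorem \ref{main} also describes $\phi$ when the curves do not fill. Let $Y$ be a non-annular component of the subsurface which they fill. Then $\phi$ preserves $Y$, and every essential non-peripheral curve of $Y$ crosses some $c_t$. So the restriction of $\phi$ to $Y$ is pseudo-Anosov.

Since the number of factors is unrestricted, we may also insert one factor of a different kind.

\begin{corollary}
Let $\phi$ be as in Theorem \ref{main}. Suppose that a positive power of $\psi\in\Map(S_{g,n})$ is a product of positive powers of the twists about pairwise disjoint curves $b_1,\dots,b_r$, where $r\geq0$. Then $\psi\phi$ is pseudo-Anosov if and only if the curves $b_1,\dots,b_r$ and $\psi^s(c_t)$, for $s\in\ZZ$ and $1\leq t\leq m$, together fill.
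\end{corollary}

\begin{proof}
Choose $N\geq1$ so that $\psi^N$ is such a product with all exponents at least $17$. Then Theorem \ref{main} applies to
\[
(\psi\phi)^N=(\psi\phi\psi^{-1})(\psi^2\phi\psi^{-2})\cdots(\psi^N\phi\psi^{-N})\,\psi^N .
\]
Its periodic curves are those disjoint from $b_1,\dots,b_r$ and from the curves $\psi^s(c_t)$ with $1\leq s\leq N$. Such a curve is fixed by $\psi^N$, so it is disjoint from $\psi^s(c_t)$ for every $s$.
\end{proof}

For example, $\psi$ may be any periodic mapping class, any positive multitwist, or any positive power of a half-twist.

\section{Bounds on the Exponent}\label{Sec:Bounds}

\begin{proof}[Proof of Theorem \ref{bounds}(1)]
The principal congruence subgroup of level $5$ in $\PSL(2,\ZZ)$ is torsion-free, and its quotient of $\mathbb H^2$ is a sphere with twelve cusps, each of width $5$. Take consistently oriented loops around the cusps whose product is trivial. They give twelve distinct curves $a_1,\dots,a_{12}$ in a one-holed torus $Y\subset S_{g,n}$ such that $T_{a_{12}}^5\cdots T_{a_1}^5$ has trivial image in $\PSL(2,\ZZ)$. This product therefore fixes $a_1$.

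Choose curves $b_1,\dots,b_r$ disjoint from $a_1$, where $r\geq0$, such that every curve other than $a_1$ which is disjoint from $a_1$ crosses one of them. Then
\[
T_{b_r}^5\cdots T_{b_1}^5\,T_{a_{12}}^5\cdots T_{a_1}^5
\]
fixes $a_1$. The twisting curves fill, because $a_1$ crosses $a_2$.
\end{proof}

For the second part we use the inequality of Stipsicz \cite{St} and Li \cite{Li}: a nontrivial relatively minimal Lefschetz fibration $X\to S^2$ with fiber genus $g\geq2$ satisfies
\[
2\chi(X)+3\operatorname{sign}(X)\geq4-4g .
\]
The way we combine it with a count of negative classes is that of Braungardt and Kotschick \cite{BK}.

\begin{proof}[Proof of Theorem \ref{bounds}(2)]
If such a product has finite order, then after taking a power we have a relation $T_{c_m}^{k_m}\cdots T_{c_1}^{k_1}=1$ with $m\geq1$ and all $k_t\geq6$. It defines a relatively minimal Lefschetz fibration $X\to S^2$ with $N=\sum k_t\geq6m$ critical points. We have $\chi(X)=4-4g+N$ and $b_1(X)\leq2g$, so $b_2(X)\leq N+2$.

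The $k_t$ consecutive equal vanishing cycles give a linear chain of $k_t-1$ spheres of square $-2$, and different chains are disjoint. Together they span a negative definite subspace of dimension $N-m$. The class of the fiber is nonzero, has square zero and is orthogonal to this subspace. Hence $b_2^-(X)\geq N-m+1$, and so $\operatorname{sign}(X)\leq2m-N$. It follows that
\[
2\chi(X)+3\operatorname{sign}(X)\leq8-8g+6m-N\leq8-8g<4-4g,
\]
a contradiction.
\end{proof}

Thus the least constant for which Theorem \ref{main} holds on all surfaces lies between $6$ and $17$. Theorem \ref{bounds}(2) does not exclude reducible products of infinite order, and whether the constant equals $6$ remains open.

\end{document}
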